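\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Problem}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bQ}{\overline{Q}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\adj}{\operatorname{adj}}

\title{Projections of arbitrary linear sections of Mukai varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a proper linear section of positive dimension of a Mukai variety $M_g$, with $7\le g\le 10$, over an algebraically closed field of any characteristic. We give a necessary and sufficient condition for the projection of $X$ from one of its points to be a proper linear section of $M_{g-1}$, and we determine all sections of $M_{g-1}$ obtained in this way. In particular, a section whose only singularity is a node always projects to a section of $M_{g-1}$ if its dimension is at least three. For $g\geq 8$ this bound is sharp.
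\end{abstract}
\maketitle

\section{Introduction}
Prime Fano threefolds of genus $7\le g\le 10$ are linear sections of four homogeneous varieties $M_g$. This description was found by Mukai \cite{M1}; see \cite{BKM} for a proof in characteristic zero and \cite{KT} for positive characteristic. The table lists these varieties, their dimensions $d$, and the varieties $\Gamma$ of lines through one of their points.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$g$ & $M_g$ & $d$ & $\Gamma$\\ \hline
$7$ & $OG(5,10)\subset\PP^{15}$ & $10$ & $G(2,5)$\\
$8$ & $G(2,6)\subset\PP^{14}$ & $8$ & $\PP^1\times\PP^3$\\
$9$ & $LG(3,6)\subset\PP^{13}$ & $6$ & Veronese surface\\
$10$ & adjoint $G_2$ variety in $\PP^{13}$ & $5$ & twisted cubic\\ \hline
\end{tabular}
\end{center}
Projection from a double point lowers the sectional genus by one. Iliev and Ranestad asked for the largest dimension of a one-nodal section of $M_g$ whose projection is a section of $M_{g-1}$. Over $\mathbb{C}$ the answer is $5,7,5,4$ for $g=7,8,9,10$, by \cite{IR} for $g=9$ and by Kapustka \cite{K} in general. These papers show that the projection of a general singular five-dimensional section of $M_7$, or of a one-nodal hyperplane section of $M_8$, $M_9$ or $M_{10}$, is a section of $M_{g-1}$ containing a quadric as a divisor. They also show that a general such section of $M_{g-1}$ is obtained. For $g=10$ the proof is a computer verification.

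These results do not decide the question for a given section. Indeed, a node of a section of small dimension need not be a node of any hyperplane section. We are thus led to the following form of the problem.

\begin{pro}\label{problem}
Find all proper linear sections $X$ of $M_g$ of positive dimension, and all points $p\in X$, for which the projection of $X$ from $p$ is a proper linear section of $M_{g-1}$. Find all sections of $M_{g-1}$ which arise.
\end{pro}

We solve Problem \ref{problem} in every characteristic. No genericity is assumed, and $X$ may be reducible or non-reduced. For $g\ge 8$ it turns out that the projection is a section of $M_{g-1}$ exactly when $p$ is a double point inherited from a node of a hyperplane section.

The necessity of this condition rests on a rigidity property: any extension of a section of $M_{g-1}$ is a cone over a section of $M_{g-1}$. Over $\mathbb{C}$, results of this kind are proved in \cite{CD} for smooth curves and in \cite{RO} for some reduced finite sections, by deformation arguments going back to Pinkham and Wahl \cite{W}. We need the property for all sections and without Bott's theorem. We combine it with the idea, due to Ranestad (see \cite{K}), of comparing the exceptional divisor of the projection with the largest quadrics on $M_{g-1}$.

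For sufficiency we replace the arguments of \cite{IR,K} by short polynomial identities with integer coefficients. In particular the case $g=10$ is done by hand. It also acquires a geometric explanation, since both sides of the correspondence are governed by a twisted cubic lying on a smooth quadric threefold.

\section{Statements}
We work over an algebraically closed field $k$, and all intersections are scheme-theoretic. For $7\le g\le 10$, a \emph{proper linear section} of $M_g\subset\PP(V)$ is a scheme $X=M_g\cap\PP(W)$ of codimension $g-2$ in $\PP(W)$. A proper linear section of $M_6$ means a scheme $G(2,5)\cap\PP(W)\cap\{f=0\}$ of codimension $4$ in $\PP(W)$, where $f$ is any quadratic form. \emph{All sections have dimension $n\geq1$.} A \emph{quadric} is a hypersurface of degree two in a linear space, possibly singular or non-reduced.

For $p\in X$, let $X_p\subset\PP(W/p)$ be the scheme-theoretic image of $X\setminus p$ under the projection from $p$. We call $p$ a \emph{double point} if it is a hypersurface singularity of multiplicity two. Its projectivized tangent cone is then a quadric $Q_X\subset X_p$ of dimension $n-1$, and $p$ is a \emph{node} if $Q_X$ is smooth. If $p$ is a hypersurface singularity, exactly one hyperplane $H\supset X$ is tangent to $M_g$ at $p$. We put $Y=M_g\cap H$.

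\begin{thm}\label{main}
Let $X$ be a proper linear section of $M_g$, $7\le g\le10$, and let $p$ be any point of $X$. Then $X_p$ is linearly isomorphic to a proper linear section of $M_{g-1}$ if and only if $p$ is a double point of $X$ and
\begin{itemize}
\item for $g=7$, the hyperplane $H$ is tangent to $M_7$ at no other point of $X$;
\item for $g=8,9,10$, the point $p$ is a node of $Y$.
\end{itemize}
\end{thm}

The \emph{standard quadrics} are the subvarieties $G(2,4)$ of $G(2,5)$ and $G(2,6)$, and the subvarieties of $OG(5,10)$ and $LG(3,6)$ formed by the subspaces containing a fixed nonzero isotropic vector. Those attached to $M_{g-1}$ have dimension $4,6,4,3$ for $g=7,8,9,10$.

\begin{thm}\label{converse}
Let $X'$ be a proper linear section of $M_{g-1}$ of dimension $n$, $7\le g\le 10$, and let $Q\subset X'$ be a quadric of dimension $n-1$. The following are equivalent.
\begin{enumerate}
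\item The pair $(X',Q)$ is linearly isomorphic to $(X_p,Q_X)$ for a double point $p$ of a proper linear section $X$ of $M_g$.
\item We have $Q=\bQ\cap\langle X'\rangle$ for a standard quadric $\bQ$, and the system $\PP(K)$ of hyperplanes containing $X'$ and $\bQ$ satisfies the following condition, which is empty for $g=7$:
\begin{itemize}
\item for $g=8$, its members tangent to $M_7$ form a smooth conic;
\item for $g=9,10$, no member is tangent to $M_{g-1}$ along a line of $\bQ$.
\end{itemize}
\end{enumerate}
In this case $(X,p)$ is unique up to linear isomorphism.
\end{thm}

Thus projection is a bijection between the linear isomorphism classes of the pairs described in the two theorems. For mild singularities the condition of Theorem \ref{main} is automatic.

\begin{thm}\label{nodal}
The projection $X_p$ is linearly isomorphic to a proper linear section of $M_{g-1}$ in each of the following cases:
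\begin{enumerate}
\item $g=7$ and $p$ is an isolated double point;
\item $n\geq4$ and $p$ is an isolated hypersurface singularity;
\item $n=3$ and $p$ is a node and the only singular point of $X$.
\end{enumerate}
For each $g=8,9,10$ the conclusion fails for some curves and some surfaces whose only singular point is a node $p$. It also fails for some threefolds having a node at $p$.
\end{thm}

\section{Mukai varieties, their tangent hyperplanes and quadrics}\label{descriptions}
Let $M=M_g\subset\PP(V)$, so that $\dim V=d+g-1$. In every characteristic $\operatorname{Pic}M$ is generated by $\cO(1)$, the canonical bundle is $\cO(2-d)$, the ideal is generated by quadrics, and the coordinate ring is Cohen--Macaulay (see \cite[Ch.~3]{BK}). Hence the coordinate ring $R$ of a proper linear section of dimension $n$ is Gorenstein, with $\omega_R=R(2-n)$ and Hilbert series
\begin{equation}\label{hilb}
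\frac{1+(g-2)s+(g-2)s^2+s^3}{(1-s)^{n+1}}.
\end{equation}
The last statement also holds for $g=6$.

We write $\TT_pM$ for the embedded tangent space and view $T_pM$ as a subspace of $V/p$. If $H=\{h=0\}$ contains $\TT_pM$, we let $q_H$ be the quadratic part of $h|_M$ at $p$. We call $H$ \emph{degenerate} at $p$ if $q_H$ does not define a smooth quadric in $\PP(T_pM)$. The common zero locus of the forms $q_H$ is $\Gamma$, of dimension $d-4$, and $M\cap\TT_pM$ is the cone over $\Gamma$. This cone has codimension $3$ in $\TT_pM$. Intersecting with $\PP(W)$ we get
\begin{equation}\label{embdim}
\dim T_zX\le n+3\qquad\text{for every point $z$ of a proper linear section $X$.}
\end{equation}

\subsection{The orthogonal Grassmannian $OG(5,10)$}\label{OG}
We use coordinates $(x,A,u)$, where $A$ is an alternating $5\times5$ matrix and $u\in k^5$. The equations are $xu=\Pf(A)$ and $Au=0$, where $\Pf(A)$ is the vector of signed $4\times4$ Pfaffians. They define a quadratic map $\gamma\colon V\to k^{10}$ such that $\gamma(z)$ is isotropic and kills $z$ under Clifford multiplication. The spinors killed by a nonzero isotropic vector form the span of the corresponding standard quadric.

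The tangent hyperplanes form the spinor variety of the other family, and each is tangent exactly along a $\PP^4$. All pairs $(p,H)$ are equivalent to $p=(1,0,0)$, $h=u_5$. Writing $A=\left(\begin{smallmatrix}B&w\\-w^t&0\end{smallmatrix}\right)$ we have $q_H=\Pf B$, and the contact locus is $\Pi=\{B=u=0\}$.

\subsection{The Grassmannian $G(2,6)$}
A hyperplane tangent at $p=\langle e_5,e_6\rangle$ is an alternating form $h$ on $k^6/\langle e_5,e_6\rangle$, and $q_H(\phi)=h(\phi e_5,\phi e_6)$. If $h$ has rank $4$, then $p$ is a node of $Y$ and we may take $h=p_{13}+p_{24}$ in Pl\"ucker coordinates. If $h$ has rank $2$, then $q_H$ is a $2\times2$ determinant and $Y$ is singular along the quadric $G(2,\ker h)$.

\subsection{The Lagrangian Grassmannian $LG(3,6)$}
The Lagrangians transverse to $p$ form a chart $(1,A,\adj A,\det A)$, where $A$ is a symmetric $3\times3$ matrix and $p=(0,0,0,1)$. The hyperplanes tangent at $p$ are the affine functions $\beta(A)+c$. Here $\beta$ may be viewed as a ternary quadratic form, and if $\beta\ne0$ a translation makes $c=0$. In the chart $B=A^{-1}$ centered at $p$ the equation is $\beta(\adj B)+c\det B$.

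If the conic $\beta$ is smooth we may take $\beta=A_{13}-A_{22}$. Then $q_H=B_{12}B_{23}-B_{13}B_{22}-B_{11}B_{33}+B_{13}^2$, so $p$ is a node. The singular conics form the closure of the orbit of $A_{12}$. For $h=A_{12}$ the equation of $Y$ is $B_{13}B_{23}-B_{12}B_{33}$, and $Y$ is singular along the quadric surface which is the closure of $\{B=\operatorname{diag}(*,*,0)\}$.

\subsection{The adjoint $G_2$ variety}\label{G2}
This is the variety of $2$-spaces $U\subset k^7$ with $\phi(U,U,\cdot)=0$, where
$\phi=x_{137}+x_{247}-x_{146}-x_{256}+x_{345}$ is the standard $G_2$ three-form. For $v=(v_0,v_1,v_2,v_3)$ put
$$\Delta_1=v_0v_2-v_1^2,\qquad \Delta_2=v_0v_3-v_1v_2,\qquad \Delta_3=v_1v_3-v_2^2 .$$
These satisfy
\begin{equation}\label{syz}
v_0\Delta_3-v_1\Delta_2+v_2\Delta_1=v_1\Delta_3-v_2\Delta_2+v_3\Delta_1=0.
\end{equation}
On the chart $p_{12}\neq0$, five of the seven linear conditions say that $U$ is the row space of
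$$\begin{pmatrix}1&0&v_0&v_1&v_2&\Delta_1&t+\Delta_2\\0&1&v_1&v_2&v_3&-t&\Delta_3\end{pmatrix}.$$
The other two, $p_{37}=p_{46}$ and $p_{47}=p_{56}$, are (\ref{syz}). The Pl\"ucker coordinates therefore span the fourteen functions
\begin{equation}\label{coords}
1,\quad v_0,\dots,v_3,\quad \Delta_1,\Delta_2,\Delta_3,\quad t,\quad w_0,\dots,w_3,\quad x=t^2+t\Delta_2+\Delta_1\Delta_3,
\end{equation}
where $w_i=tv_i+v_{i+1}\Delta_1$ for $i\le2$ and $w_3=tv_3+v_3\Delta_2-v_2\Delta_3$.

Let $p=\langle e_6,e_7\rangle$, the point at which only $x$ is nonzero. The hyperplanes tangent at $p$ are the combinations of the first eight functions. So $h=F(1,v)$, where
$$F(y,v)=\beta(v)+y\,l(v)+cy^2,\qquad \beta\in\langle\Delta_1,\Delta_2,\Delta_3\rangle,\quad l\text{ linear}.$$
Letting $t\to\infty$ with $v$ fixed gives a curve through $p$ with tangent vector $(1,v)$, along which $h/x=F(1,v)t^{-2}+\cdots$. Hence $q_H=F$. In other words, \emph{the forms $q_H$ are exactly the quadrics in $\PP^4$ containing the twisted cubic $\Gamma=\{y=\Delta_1=\Delta_2=\Delta_3=0\}$.}

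The chart is the open orbit of the stabilizer of $p$. The unipotent radical acts on $v$ by all translations. The Levi subgroup acts by all linear maps preserving the twisted cubic. These include the scalings, the reversal $v_i\leftrightarrow v_{3-i}$, and the substitutions
$$\theta_s\colon v\mapsto(v_0,\ v_1+sv_0,\ v_2+2sv_1+s^2v_0,\ v_3+3sv_2+3s^2v_1+s^3v_0).$$

\begin{lemm}\label{normal}
If $p$ is a node of $Y$, then $h$ is equivalent to $\Delta_2+\epsilon\Delta_1-1$ for some $\epsilon\in k$, or to $\Delta_1-v_3$.
\end{lemm}
\begin{proof}
The substitution $\theta_s$ sends $\Delta_1,\Delta_2,\Delta_3$ to $\Delta_1$, $\Delta_2+2s\Delta_1$, $\Delta_3+s\Delta_2+s^2\Delta_1$, and the reversal exchanges $\Delta_1$ with $\Delta_3$. As $\beta\neq0$, we may thus assume that $\beta=\Delta_2+\epsilon\Delta_1$ or $\beta=\Delta_1$.

In the first case $\beta=v_0(v_3+\epsilon v_2)-v_1(v_2+\epsilon v_1)$, so a translation makes $l=0$. Then $c\ne0$ by smoothness, and we rescale.

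In the second case smoothness forces $v_3$ to occur in $l$. We remove $v_1$ from $l$ by a translation if $\operatorname{char}k\neq2$, and by some $\theta_s$ if $\operatorname{char}k=2$. Translations in $v_0,v_2,v_3$ then remove $v_2$, $v_0$ and $c$, and we rescale.
\end{proof}

\subsection{Degenerate hyperplanes and standard quadrics}

\begin{lemm}\label{degenerate}
Let $g\ge8$. The hyperplanes degenerate at $p$ form an irreducible family, whose general member has $q_H$ equivalent to $z_1z_2+z_3z_4$. For every member, the singular scheme of $Y$ contains a quadric of dimension $d-4$ through $p$.
\end{lemm}
\begin{proof}
The last property is closed, because the space of such quadrics is complete. So for $g=8,9$ everything was shown above.

For $g=10$ the singular quadrics $F$ form a hypersurface in $\PP^7$. If $F$ is singular at a point of $\{y=0\}$, then either $\beta=0$, or $\beta$ is the cone over $\Gamma$ from a point of $\Gamma$ at which $l$ vanishes. These families have dimensions $4$ and $5$. Hence the hypersurface is the closure of the set of $F$ singular at a point with $y\ne0$. These are the translates of the forms $\beta$, so they form an irreducible family, and a general $\beta$ is a smooth quadric in four variables. For $h=\beta$ the section $Y$ is singular along the closure of $\{v=0\}$, which is a conic through $p$ by (\ref{coords}).
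\end{proof}

The next lemma is known over $\mathbb{C}$ (see \cite{K}).

\begin{lemm}\label{quadrics}
Let $M$ be $M_7$, $M_8$ or $M_9$, and let $\delta=6,4,3$ respectively. If $Q=M\cap\PP(T)$ is a quadric hypersurface in $\PP(T)$ of dimension $\delta$, then $Q$ is standard. In particular it is smooth.
\end{lemm}
\begin{proof}
Let $q$ be the equation of $Q$. For $M_7$ we have $\gamma|_T=q\cdot e$ with a fixed $e\neq0$, so $e$ kills $T$. For $M_8$ the Pl\"ucker quadrics restrict to $q\cdot\eta$ with a fixed $\eta\in\bigwedge^4k^6$. A point of $\PP(T)\setminus Q$ lies on a secant or tangent line, so it has rank $4$ and its support is the $4$-space determined by $\eta$. In both cases $\PP(T)$ lies in the span of a standard quadric, and the dimensions agree.

The variety $M_9$ contains no plane, because $\Gamma$ contains no line. So $Q$ is smooth. The lines of $Q$ through a point $z$ form a conic on the Veronese surface. They therefore correspond to the planes of the Lagrangian $U_z$ which contain a fixed vector $e$. A general $z'\in Q$ is joined by lines to two non-collinear points $z_1,z_2$ of $Q\cap\TT_zQ$, and $U_{z_1}\cap U_{z_2}=\langle e\rangle$. The planes $U_{z'}\cap U_{z_i}$ meet inside $U_{z'}$, so $e\in U_{z'}$.
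\end{proof}

\section{Extensions and projections}
Let $W\subset\widetilde W$. We say that $Z\subset\PP(\widetilde W)$ is an \emph{extension} of $X\subset\PP(W)$ if a basis $y_1,\dots,y_r$ of the linear forms vanishing on $W$ is a regular sequence on the coordinate ring $R_Z$, with quotient $R_X$.

\subsection{Extensions of linear sections}

\begin{lemm}\label{vanishing}
Let $N$ be the normal bundle of $M=M_7$, $M_8$ or $M_9$ in $\PP(V)$. Then $H^0(N(-1))=V$, and $H^i(N(-j))=0$ for $j\geq2$ and $i<d$.
\end{lemm}
\begin{proof}
Let $\cU$ be the tautological bundle, and $\cQ$ the quotient bundle on $G(2,6)$. We call a bundle acyclic if all its cohomology vanishes.

The tangent bundle $T_M$ is respectively $\bigwedge^2\cU^*$, $\cU^*\otimes\cQ$, or the kernel of $\cU^*\otimes\cU^*\to\bigwedge^2\cU^*$. In the last case $\cU^*\otimes\cU^*$ is an extension of $S^2\cU^*$ by $\bigwedge^2\cU^*$. Each of $\bigwedge^2\cU^*$, $\cU^*\otimes\cQ$ and $S^2\cU^*$ is the derived direct image of a line bundle on the complete flag variety, whose weight is orthogonal to the simple root $\alpha$ defining $M$. After a twist by $\cO(-1)$ this line bundle has degree $-1$ on the $\PP^1$-fibration attached to $\alpha$. So $T_M(-1)$ is acyclic. The kernel of $V\otimes\cO\to N(-1)$ is an extension of $T_M(-1)$ by $\cO(-1)$, and the first claim follows.

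For the second claim, by Serre duality it suffices to show that $N^*(2-m)$ has no higher cohomology for $m\le0$ and is acyclic for $1\le m\le d-2$. The standard quadrics are parametrized by an $8$-dimensional quadric, $G(4,6)$ and $\PP^5$ respectively. Pulling back ample line bundles to the universal family and pushing forward to $M$, we obtain the bundles $\mathcal E=\cU^*$ on $M_7$, $\mathcal E=\bigwedge^2\cQ$ on $M_8$, and $\mathcal E=\cU^*,S^2\cU^*$ on $M_9$, with no higher direct images. By Kempf's vanishing theorem, $\mathcal E(-m)$ has no higher cohomology for $m\le0$. It is acyclic for $1\le m\le\delta-1$, since $\cO(-m)$ is acyclic on a quadric of dimension $\delta$. On $M_7$ and $M_9$ the tautological sequence $0\to\cU\to H^0(\cU^*)\otimes\cO\to\cU^*\to0$ now shows that $\cU$, $\cU(-1)$ and $\cU(-2)$ are acyclic.

On $M_7$ we have $N^*(2)=\cU^*$. The remaining twists $m=6,7,8$ are Serre dual to $\cU(-2)$, $\cU(-1)$ and $\cU$.

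On $M_8$ we have $N^*(2)=\bigwedge^2\cQ$, and Serre duality exchanges $m$ with $7-m$.

On $M_9$ the fiber of $N^*(2)$ at $U$ is the space of affine functions on the set of Lagrangians transverse to $U$. This gives an exact sequence
$$0\to\cO\to N^*(2)\to S^2\cU^*\to0,$$
which settles $m\le2$. The sequence does not split, because the variety of pairs of transverse Lagrangians is affine and so has no section over $M_9$. It remains to see that $N(-3)$ and $N(-2)$ are acyclic. Put $\mathcal D=(S^2\cU^*)^*$ and consider the exact Koszul complex
$$0\to\mathcal D\to\cU\otimes k^6\to\textstyle\bigwedge^2k^6\otimes\cO\to\bigwedge^2\cU^*\to0,\qquad \bigwedge^2\cU^*=\cU(1).$$
It shows that $\mathcal D(-1)$, and hence $N(-3)$, is acyclic. By Kempf's theorem and Weyl's formula, $\bigwedge^2\cU^*$ has $h^0=14$ and no higher cohomology. The kernel of $\bigwedge^2k^6\to H^0(\bigwedge^2\cU^*)$ is spanned by the symplectic form. So the only cohomology of $\mathcal D$ is $H^1(\mathcal D)=k$. Since $0\to\mathcal D\to N(-2)\to\cO\to0$ does not split, $N(-2)$ is acyclic.
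\end{proof}

\begin{prop}\label{extension}
Let $X=M\cap\PP(W)$ be a proper linear section of $M=M_7$, $M_8$ or $M_9$, and let $Z\subset\PP(\widetilde W)$ be an extension of $X$. Then the inclusion $W\subset V$ extends to a linear map $\lambda\colon\widetilde W\to V$ such that $\lambda^*I_M$ generates $I_Z$. Moreover, any linear isomorphism between proper linear sections of $M$ is induced by an automorphism of $M$.
\end{prop}
\begin{proof}
The Koszul resolution of $\cO_X$ on $M$ has length at most $d-1$. By Lemma \ref{vanishing}, the map $V\to H^0(N(-1)|_X)$ is onto and $H^0(N(-2)|_X)=0$. As $\Hom(I_X,R_X)_j$ embeds in $H^0(N(j)|_X)$, it vanishes for $j=-2$, and for $j=-1$ it consists of derivatives along vectors of $V$.

Let $f_a$ be a basis of the quadrics containing $M$. Since the $y_i$ form a regular sequence, $I_Z$ is generated by quadrics
$$F_a=f_a|_W+\sum_i y_i\phi_{ia}+c_a(y),$$
with $\phi_{ia}$ linear on $W$ and $c_a$ quadratic. For the same reason, the associated graded ring of $R_Z$ with respect to the ideal $(y)$ is $R_X[y]$. Let $(r_a)$ be a syzygy of the $f_a|_W$. Reducing $\sum r_aF_a$ modulo $(y)^2$ gives $\sum_a r_a\phi_{ia}=0$ in $R_X$. So for each $i$ the $\phi_{ia}$ define an element of $\Hom(I_X,R_X)_{-1}$, and $\phi_{ia}=\partial_{v_i}f_a|_W$ for some $v_i\in V$.

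Put $\lambda(w,y)=w+\sum y_iv_i$. Then $F_a-\lambda^*f_a=e_a(y)$ is a quadratic form in $y$. The syzygy $(r_a)$ lifts to a syzygy of the $f_a$, which pulls back to a syzygy $(\tilde r_a)$ of the $\lambda^*f_a$. Hence $\sum\tilde r_ae_a\in I_Z$. Reducing modulo $(y)^3$, we see that the coefficients of each monomial in the $e_a$ define an element of $\Hom(I_X,R_X)_{-2}=0$. Thus $F_a=\lambda^*f_a$.

For the last claim take $Z=M$, viewed as an extension of $X$ through the given isomorphism. Then $\lambda$ is injective because $M$ is not a cone.
\end{proof}

\subsection{Projection from a point}
Let $X=M_g\cap\PP(W)$ be a proper linear section with $7\le g\le10$, let $R$ be its coordinate ring, and let $p\in X$. Write the polynomial ring of $W$ as $S'[x]$, where $S'$ is generated by the linear forms vanishing at $p$. Let $R'\subset R$ be the image of $S'$. As $R$ is Cohen--Macaulay and $n\geq1$, no nonzero element of $R$ is supported at $p$. So $R'$ is the coordinate ring of $X_p$.

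\begin{lemm}\label{projection}
The point $p$ is a double point if and only if $R'$ has the Hilbert series (\ref{hilb}) with $g-1$ in place of $g$. In this case:
\begin{enumerate}
\item $Q_X=X_p\cap\PP(T_pX)$, and its ideal $J\subset R'$ satisfies $xJ\subset R'$;
\item $Y_p$ is an extension of $X_p$, and $Q_X=Q_Y\cap\langle X_p\rangle$;
\item the morphism $\operatorname{Bl}_pX\to X_p$ is an isomorphism over the complement of $\Gamma$.
\end{enumerate}
\end{lemm}
\begin{proof}
We use Green's partial elimination ideals \cite{G}. Filter $R$ by $R^{(i)}=R'+xR'+\dots+x^iR'$. Then $R^{(i)}/R^{(i-1)}=(S'/J_i)(-i)$ for an increasing sequence of ideals $J_i$, whose union is the ideal of the tangent cone at $p$. Each linear form $\ell$ vanishing on $\TT_pM$ occurs in a quadric $x\ell-q_\ell$ containing $M$, with $q_\ell$ not involving $x$. Hence $J_1$ contains the linear equations of $T_pX$.

Suppose that $\dim T_pX=n+1$. Then $q_h|_W\in J_0$, and near $p$ this quadric cuts out $X$ in a smooth germ with tangent space $T_pX$. So $p$ is a double point exactly when $q_H|_{T_pX}\neq0$. In that case $J_i$ is the ideal of $Q_X$ for all $i\geq1$. This proves (1), and shows that $R/R'$ has Hilbert series $s(1+s)/(1-s)^{n+1}$, as required.

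Conversely, suppose that $R/R'$ has this series. In degree $2$ we get $\dim T_pX+1=n+2$. If the multiplicity were at least $3$, the degree $3$ part would have dimension $\binom{n+2}{2}+n+2$, which is one too large.

For (2), note that $p$ is a double point of $Y$. The linear forms cutting out $X$ in $Y$ also cut out $Q_X$ in $Q_Y$, so they form a regular sequence on $R_Y$ and on the coordinate ring of $Q_Y$. By the filtration they form a regular sequence on $R_Y/R_Y'$. The long exact sequence of Koszul homology shows that they are regular on $R'_Y$, and that the quotient injects into $R$.

For (3), the fiber over $[z]$ lies in the subscheme of $\PP^1$ defined by $x\ell(z)-tq(z)=0$, where $x\ell-q$ runs over the quadrics containing $X$. It is at most one reduced point unless the corresponding line lies in $X$.
\end{proof}

Next we recover $X$ as a Kustin--Miller unprojection, in the form given in \cite{PR}.

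\begin{lemm}\label{unprojection}
Let $p$ be a double point, and assume that $R'$ is Gorenstein with $\omega_{R'}=R'(2-n)$. Then $(X_p,Q_X)$ determines $(X,p)$ up to linear isomorphism, and $X_p$ is not a cone.
\end{lemm}
\begin{proof}
Since $\omega_{R'/J}=(R'/J)(1-n)$, there is an exact sequence
$$0\to R'\to\Hom(J,R')\to\operatorname{Ext}^1(R'/J,R')=(R'/J)(-1)\to0.$$
Let $\varphi\in\Hom(J,R')_1$ be multiplication by $x$. We claim that $\varphi\notin R'_1$. Otherwise we can change $x$ so that $xJ=0$, and then $R=R'[x]/(xJ)$ by the filtration. Thus $R'=R/(x)$ and $\omega_{R'}=(0:x)(2-n)$. This module vanishes in degree $n-2$, contrary to the assumption.

So $(R',J)$ determines $\varphi$ up to a scalar and a linear form. The surjection
$$R'[x]/(xf-\varphi(f):f\in J)\to R$$
is an isomorphism on each graded piece of the filtration. This proves the first claim.

Suppose that $X_p$ is a cone with a vertex $z$. If $z\notin Q_X$, choose a linear form $\ell\in J$ with $\ell(z)\neq0$. Then $R'_\ell=R_\ell$, so $X$ has a tangent space of dimension $n+g-3$. If $z\in Q_X$, write $R'=R''[y]$ and $J=J''[y]$. The only homomorphisms $J\to R'$ of degree $0$ are scalars, so after adding a multiple of $y$ to $x$ we may assume that $\varphi$ is defined over $R''$. Then $X$ is a cone, and it has a tangent space of dimension $n+g-2$. Both cases contradict (\ref{embdim}).
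\end{proof}

\section{The proofs}

\subsection{Nodal hyperplane sections}
Over $\mathbb{C}$ the following is the result of \cite{IR} for $g=9$ and of \cite{K} for $g=8,10$. The case $g=8$ is credited there to Manivel.

\begin{prop}\label{explicit}
Let $g\geq8$ and let $p$ be a node of a hyperplane section $Y$ of $M_g$. Then $Y_p$ is linearly isomorphic to a proper linear section of $M_{g-1}$. For $g=8$, the hyperplanes containing this section and tangent to $M_7$ form a smooth conic.
\end{prop}
\begin{proof}
We shall identify an open subset of $Y$ with the intersection of a chart of $M_{g-1}$ and a linear space of codimension $3,3,2$ respectively. Under this identification the coordinates of $M_{g-1}$ will span exactly the linear forms vanishing at $p$. This is enough. Indeed, $Y$ is integral, so $Y_p$ is then a component of the linear section of $M_{g-1}$. Its degree is $2g-4=\deg M_{g-1}$ by Lemma \ref{projection}. By the refined B\'ezout theorem \cite[Ex.~12.3.1]{F} there is no other component. The section is thus proper, hence Cohen--Macaulay, and being generically reduced it equals $Y_p$.

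\emph{The case $g=8$.} A chart of $Y=\{p_{13}+p_{24}=0\}$ is given by the matrix on the left. We map it to the alternating matrix on the right.
$$\begin{pmatrix}1&0&a&b&u_1&v_1\\0&1&b&c&u_2&v_2\end{pmatrix}\longmapsto
A=\begin{pmatrix}0&0&a&b&u_1\\&0&b&c&u_2\\&&0&0&v_1\\&&&0&v_2\\&&&&0\end{pmatrix}.$$
Up to sign, the Pfaffians of $A$ are $p_{34},p_{35},p_{45},p_{36},p_{46}$. So the coordinates $(1,A,\Pf A)$ span all $p_{ij}$ except $p_{56}$. The image is given by $A_{12}=A_{34}=A_{14}-A_{23}=0$. A combination of these three forms with coefficients $c_1,c_2,c_3$ is a pure spinor exactly when it is a decomposable two-form, that is, when $c_1c_2=c_3^2$.

\emph{The case $g=9$.} A chart of $Y=\{A_{13}=A_{22}\}$ consists of Hankel matrices. We map it to the standard chart of $G(2,6)$ by
$$\begin{pmatrix}a_0&a_1&a_2\\a_1&a_2&a_3\\a_2&a_3&a_4\end{pmatrix}\longmapsto\begin{pmatrix}a_0&a_1&a_2&a_3\\a_1&a_2&a_3&a_4\end{pmatrix}.$$
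The $2\times2$ minors of the two matrices span the same space, an instance of an observation of Gruson and Peskine. Indeed, five of them agree, and the remaining ones, $a_0a_4-a_2^2$ and $a_0a_4-a_1a_3$, differ by the common minor $a_1a_3-a_2^2$.

\emph{The case $g=10$.} We use Lemma \ref{normal}, and we must recover all the functions (\ref{coords}) except $x$. If $Y$ is given by $\Delta_1=v_3$, take the symmetric matrix
$$A=\begin{pmatrix}v_0&v_1&v_2\\v_1&v_2&v_3\\v_2&v_3&-t\end{pmatrix}.$$
On $Y$ its $2\times2$ minors are $\Delta_1,\Delta_2,\Delta_3,\Delta_3-w_0,-w_1,-w_2$, and its determinant is $-w_3$. The image is given by $A_{13}=A_{22}$ and $A_{23}=(\adj A)_{33}$.

If $Y$ is given by $\Delta_2+\epsilon\Delta_1=1$, we use another chart of $LG(3,6)$. The graph $z'=Az$ of a $3\times3$ matrix is Lagrangian for $z'_1\wedge z'_2-z_1\wedge z_2-z'_3\wedge z_3$ if and only if
$$A=\begin{pmatrix}C&C\xi\\(\xi_2,-\xi_1)&t\end{pmatrix},\qquad C\in SL_2,\quad\xi\in k^2,\quad t\in k.$$
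For such a matrix $\det A=t$, and the $2\times2$ minors not involving $t$ are $1$ or, up to sign, entries of $A$. The two linear equations $\xi_2=-C_{12}$ and $\xi_1=C_{21}-\epsilon C_{12}$ cut out the matrices
$$A=\begin{pmatrix}v_0&v_1&\Delta_1\\v_2+\epsilon v_1&v_3+\epsilon v_2&-\Delta_3\\-v_1&-v_2&t\end{pmatrix}\qquad\text{with}\quad\det C=\Delta_2+\epsilon\Delta_1=1.$$
By (\ref{syz}), the four $2\times 2$ minors involving $t$ are $w_0$, $w_1$, $w_2+\epsilon w_1-v_2$ and $w_3+\epsilon w_2-v_3$.
\end{proof}

\subsection{The criterion}
For $g=7$ we replace Proposition \ref{extension} by the fact that the Grassmannian hull is intrinsic (compare \cite{DK}).

\begin{lemm}\label{hull}
Let $\rho\colon W'\to\bigwedge^2k^5$ be linear, and let $G=\rho^{-1}G(2,5)\subset\PP(W')$ be defined by the pulled back Pl\"ucker quadrics. Suppose that $X'=G\cap\{f=0\}$ has positive dimension and codimension $4$, where $f$ is a quadric. Then $G$ and the family of its subschemes $\rho^{-1}G(2,4)$ depend only on $X'$. Moreover $\rho$ is injective if and only if $G$ is not a cone.
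\end{lemm}
\begin{proof}
The scheme $G$ has codimension $3$. By \cite{BE} its ring is Cohen--Macaulay, and the syzygies of the five Pfaffians are generated by the rows of the matrix $\rho$. As $f$ is a nonzerodivisor on $G$, these rows span all linear syzygies of $X'$. Let $P$ be the span of the Pfaffians. Applying a nonzero $\psi\in P^*$ to the linear syzygies gives the entries of $\rho\psi$. These are the equations of the preimage of the span of a $G(2,4)$, and every $G(2,4)$ occurs. They are not all zero, since $G$ has codimension $3$. So $P$ is the smallest space of quadrics supporting the linear syzygies of $X'$, and the first claim follows.

If $\rho$ is not injective then $G$ is a cone. If $\rho$ is injective and $G$ has a vertex $z$, then $\PP(W')\subset\TT_zG(2,5)$. But $G(2,5)$ meets this tangent space in codimension $2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
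If $X_p$ is a proper linear section of $M_{g-1}$, it has dimension $n$, because it spans $\PP(W/p)$. So by Lemma \ref{projection} we may assume that $p$ is a double point. Then $Y_p$ is an extension of $X_p$.

Let $g\geq8$. If $p$ is a node of $Y$, we conclude by Proposition \ref{explicit}. Conversely, let $X_p$ be a proper linear section of $M_{g-1}$. By Proposition \ref{extension}, $Y_p$ is the preimage of $M_{g-1}$ under a linear map $\lambda$. As an extension of $X_p$, it satisfies the assumption of Lemma \ref{unprojection}, so it is not a cone and $\lambda$ is injective. Hence $Y_p$ is itself a proper linear section of $M_{g-1}$, containing the given one. Now $Q_Y=M_{g-1}\cap\PP(\lambda T_pM_g)$ is a quadric of dimension $d-2=6,4,3$. By Lemma \ref{quadrics} it is standard, so $p$ is a node of $Y$.

Let $g=7$ and use the notation of Section \ref{OG}, where now $u\in k^4$. As computed in \cite{K}, the equations of $Y$ not involving $x$ are
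\begin{equation}\label{GM}
\Pf B=0,\qquad Bu=0,\qquad w\cdot u=0 .
\end{equation}
The first five are the Pl\"ucker equations of $G(2,5)$ in the coordinates $(B,u)$. So (\ref{GM}) defines a scheme with the same Hilbert series as $Y_p$, which therefore equals $Y_p$. Thus $X_p$ is as in Lemma \ref{hull}, where $\rho\colon W/p\to\bigwedge^2k^5$ forgets $w$. By that lemma, $X_p$ is a proper linear section of $M_6$ exactly when $\rho$ is injective. This means that $\PP(W)\cap\Pi=\{p\}$.
\end{proof}

\subsection{The converse}
We start with sections of the largest dimension.

\begin{prop}\label{orbits}
Let $g=8,9,10$, let $\bQ\subset M_{g-1}$ be a standard quadric, and let $K$ be a space of linear forms vanishing on $\bQ$, of dimension $3,3,2$ respectively. Then $K$ satisfies the condition of Theorem \ref{converse} if and only if $(M_{g-1}\cap\PP(K^\perp),\bQ)$ is linearly isomorphic to $(Y_p,Q_Y)$ for a node $p$ of a hyperplane section $Y$ of $M_g$.
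\end{prop}
\begin{proof}
Assume first that $K$ cuts out $Y_p$. For $g=8$ the condition follows from Proposition \ref{explicit} and the last claim of Proposition \ref{extension}. Let $g=9,10$. The blow-up of a node is smooth along the exceptional divisor, so $Y_p$ is smooth along $Q_Y\setminus\Gamma$ by Lemma \ref{projection}(3). Hence every point of $\bQ$ at which a member of $\PP(K)$ is tangent lies on $\Gamma$, and $\Gamma$ contains no line.

We pass to the other implication. For $g=8,9$, in view of Proposition \ref{explicit} and Lemma \ref{quadrics}, it suffices to show that the spaces $K$ satisfying the condition form one orbit of the stabilizer of $\bQ$.

\emph{The case $g=8$.} The forms vanishing on $\bQ$ are a half-spin representation of $Spin_8$, and the tangent hyperplanes among them form the invariant smooth quadric. By triality, $Spin_8$ maps onto the special orthogonal group of this quadric. By Witt's theorem, the orthogonal group is transitive on the planes $\PP(K)$ cutting out smooth conics. So is the special orthogonal group, since we may compose with the reflection in a non-isotropic vector orthogonal to $K$.

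\emph{The case $g=9$.} Write $k^6=V_4\oplus V_2$ with $\bQ=G(2,V_4)$. An element of $K$ is $\kappa=\kappa_1+\kappa_2$ with $\kappa_1\in V_4^*\otimes V_2^*$ and $\kappa_2\in\bigwedge^2V_2^*$. If $\kappa\neq0$ and $\kappa_1$ has rank at most $1$, then $\kappa$ has rank $2$ and is tangent along a plane of $\bQ$. So the condition gives an exact sequence of bundles on $\PP(V_2)$,
$$0\to K\otimes\cO(-1)\to V_4^*\otimes\cO\to\cO(3)\to0 .$$
Hence $V_4^*\cong H^0(\cO(3))$, and the $\kappa_1$ form the kernel of the multiplication $V_4^*\otimes V_2^*\to H^0(\cO(4))$. This is unique up to $GL(V_4)$. An element of the unipotent group $\Hom(V_2,V_4)$ adds to $\kappa_2$ its pairing with $\kappa_1$. This pairing is perfect and $\kappa\mapsto\kappa_1$ is injective, so we can make all $\kappa_2$ vanish.

\emph{The case $g=10$.} Let $\bQ$ consist of the Lagrangians containing $e$, and let $\omega$ be the symplectic form. Write $e^\perp=\langle e\rangle\oplus E$ and $\Lambda=\ker(\omega\colon\bigwedge^2E\to k)$, so that $\bQ=LG(2,E)\subset\PP(\Lambda)$. The projection from $\langle\bQ\rangle$ sends a Lagrangian $U$ to $U\cap e^\perp$. So the linear forms vanishing on $\bQ$ are the alternating forms on $e^\perp$ modulo $\omega$, that is, the pairs $(\alpha,\beta)\in E^*\oplus\Lambda^*$. The lines through $\langle e\rangle\oplus P\in\bQ$ span the tangent space of $M_9$, and those not in $\bQ$ project to the planes of $\langle e\rangle\oplus P$ not containing $e$. Hence $(\alpha,\beta)$ is tangent at this point if and only if $\alpha|_P=0$ and $\beta(P)=0$. For $\alpha\neq0$ the first condition defines a line $l_\alpha\subset\bQ$, which determines $[\alpha]$.

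The condition on $K$ therefore says that $K$ is the graph of a linear map $\beta\colon L\to\Lambda^*$, where $L\subset E^*$ has dimension $2$, and that $\beta(\alpha)|_{l_\alpha}\neq0$ for all nonzero $\alpha\in L$. The lines $l_\alpha$ with $\alpha\in L$ form a ruling of a hyperplane section $\Sigma$ of $\bQ$, which is a smooth quadric or a cone. Let $\cL$ be the bundle on $\PP(L)$ of linear forms on these lines. It is $\cO(1)^{2}$ or $\cO\oplus\cO(2)$, and $\Lambda^*\to H^0(\cL)$ is onto. The map $\beta$ defines a nowhere vanishing section $\sigma$ of $\cL(1)$, hence an exact sequence
$$0\to\cO(-1)\to\cL\to\cO(3)\to0.$$
Since $H^0(\cL)\cong H^0(\cO(3))$, the points of tangency form a twisted cubic $\Gamma_K\subset\Sigma$.

We claim that the pair $(\bQ,\Gamma_K)$ determines $K$ up to the stabilizer of $\bQ$. Every automorphism of $\bQ$ comes from $Sp(E)$, so we may fix the curve $\Gamma_K$. Its span determines $\Sigma$. It also determines the ruling, because a twisted cubic on a smooth quadric surface is a section of only one ruling. So it determines $L$, and $\sigma$ up to a scalar. The scalar is absorbed by the torus which rescales $e$ and fixes $E$. Next, the map $L^*\otimes\Lambda^*\to H^0(\cL(1))$ is onto, so $\sigma$ determines $\beta$ up to a space of dimension $10-6=4$. For $\eta\in E^*$ there is a symplectic transformation acting on $e^\perp$ by $z\mapsto z+\eta(z)e$. It replaces $\beta(\alpha)$ by $\beta(\alpha)+\eta\wedge\alpha$, and does not change $\sigma$. These changes fill a space of dimension $4$, which proves the claim.

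By Section \ref{G2}, there is a hyperplane section $Y$ of $M_{10}$ with a node $p$ such that $(Q_Y,\Gamma)\cong(\bQ,\Gamma_K)$. By Proposition \ref{explicit}, $Y_p$ is cut out in $M_9$ by a space $K'$, and $Q_Y$ is standard by Lemma \ref{quadrics}. The first paragraph shows that $K'$ satisfies the condition and that $\Gamma_{K'}=\Gamma$. By the claim, $(\bQ,K)$ and $(Q_Y,K')$ are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Uniqueness follows from Lemma \ref{unprojection}.

Assume (1). For $g\geq8$, the proof of Theorem \ref{main} embeds $Y_p$ as a proper linear section of $M_{g-1}$ containing $X'$, with $\bQ=Q_Y$ standard. We have $Q=\bQ\cap\langle X'\rangle$ by Lemma \ref{projection}(2). Counting dimensions, $X'$ and $\bQ$ span $\langle Y_p\rangle$. So $K$ cuts out $Y_p$, and Proposition \ref{orbits} gives (2). For $g=7$, the quadric $Q_X$ is the preimage of $G(2,4)=\{u=\Pf B=0\}$ in the presentation (\ref{GM}). By Lemma \ref{hull}, it is also cut out by a $G(2,4)$ in the given presentation of $X'$.

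Assume (2) and write $\langle X'\rangle=\PP(W')$. We first find a hyperplane section $Y$ with a double point $p$, and an embedding $\PP(W')\subset\langle Y_p\rangle$, such that
$$X'=Y_p\cap\PP(W'),\qquad Q=Q_Y\cap\PP(W').$$
For $g\geq8$, the equality $Q=\bQ\cap\PP(W')$ implies $\langle Q\rangle=\langle\bQ\rangle\cap\PP(W')$. So $\dim K=3,3,2$, and Proposition \ref{orbits} applies. For $g=7$, choose coordinates $(B,u)$ with $\bQ=\{u=\Pf B=0\}$. The quadric $f$ defining $X'$ vanishes on $Q$. After subtracting a multiple of $\Pf B$, we can therefore write $f=\sum w_iu_i$ with linear forms $w_i$ on $W'$. By (\ref{GM}), the map $(B,u,w)$ is the required embedding.

Let $\PP(W)\subset H$ be the cone over $\PP(W')$ with vertex $p$, and put $X=Y\cap\PP(W)$. By Lemma \ref{projection}(3) for $Y$, the set $X\setminus\TT_pM_g$ maps injectively to $X'$. The set $X\cap\TT_pM_g$ lies in the cone over $Q$. So $\dim X\le n$, and $X$ is a proper linear section. Finally $\PP(T_pX)=\langle Q\rangle$, and $q_H$ restricts to the equation of $Q$. Thus $p$ is a double point, and $(X_p,Q_X)=(X',Q)$ by Lemma \ref{projection}(2).
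\end{proof}

\begin{rem}
The condition on $K$ cannot be dropped, even in the largest dimension. For $g=9,10$, take a hyperplane containing $\bQ$ and tangent along a line of $\bQ$, and add general hyperplanes containing $\bQ$. We obtain a proper linear section of $M_{g-1}$ containing the smooth quadric $\bQ$ as a divisor, and this pair does not come from $M_g$.
\end{rem}

\section{Applications to nodal sections}

\begin{proof}[Proof of Theorem \ref{nodal}]
Let $g=7$. The linear space $\PP(W)\cap\Pi$ passes through $p$ and lies in the singular locus of $X$, so it equals $\{p\}$. In case (2), $T_pX$ then embeds in the six-dimensional space of matrices $B$. It has dimension at least $5$, so $\Pf B$ does not vanish on it and $p$ is a double point. Theorem \ref{main} applies.

Let $g\geq8$ and suppose that $H$ is degenerate at $p$. Take a quadric $\Sigma\ni p$ as in Lemma \ref{degenerate}. The singular scheme of $X$ contains $\Sigma\cap\PP(W)$, and $\langle\Sigma\rangle\cap\PP(W)$ has dimension at least $(d-3)-(d-1-n)=n-2$. For $n\geq4$, it follows that $p$ is not isolated. For $n=3$, the singular scheme contains a subscheme of length $2$, whereas the singular scheme of a threefold node is a reduced point. So in cases (2) and (3) the point $p$ is a node of $Y$. In case (2) it is also a double point of $X$, because $\dim T_pX\geq5>d/2$. Again Theorem \ref{main} applies.

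For the counterexamples, take a general $H$ degenerate at $p$. The pairs $(z,H)$ with $H$ degenerate at $z$ form an irreducible variety, so the set of such $z$ for our general $H$ is equidimensional. At $p$ it has dimension at most $d-4$, by the form of $q_H$. Nodes being isolated, we get $\dim\operatorname{Sing}Y\le d-4$. Let $X\subset Y$ be a general linear section through $p$ of dimension $n\le3$. Then $p$ is a node of $X$, and $X_p$ is not a proper linear section of $M_{g-1}$ by Theorem \ref{main}. If $n\le2$, then $\PP(W/p)$ has codimension at least $d-3$ in $\langle Y_p\rangle$. So it misses $\Gamma$ and the image of $\operatorname{Sing}Y\setminus p$. By Lemma \ref{projection}(3) and Bertini's theorem, $X\setminus p$ is smooth.
\end{proof}

Over $\mathbb{C}$, Mukai proved that the canonical image of a smooth curve of genus $7$, $8$ or $9$ is a transverse linear section of the corresponding Mukai variety if and only if the curve has no $g^1_4$, $g^2_7$ or $g^1_5$ respectively \cite{M2,M3,M4}. Theorem \ref{main} turns these Brill--Noether conditions into the non-vanishing of one Hessian determinant.

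\begin{cor}
Let $k=\mathbb{C}$ and $g=8,9,10$. Let $X$ be an integral curve which is a proper linear section of $M_g$, and whose only singularity is a node or an ordinary cusp $p$. The normalization of $X$ has a $g^1_4$, $g^2_7$ or $g^1_5$ respectively if and only if $\det q_H=0$.
\end{cor}
\begin{proof}
The curve $X$ is canonically embedded. The sections of $\omega_X$ vanishing at $p$ are the regular differentials on the normalization, which has genus $g-1$. So $X_p$ is the canonical image of the normalization. By Lemma \ref{projection} it is birational to $X$ and has arithmetic genus $g-1$, hence it is smooth. Now apply Mukai's theorems and Theorem \ref{main}.
\end{proof}

\end{document}
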